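\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\cd}{\mathcal D}
\newcommand{\cm}{\mathcal M}
\newcommand{\kk}{\mathbb K}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Approach to Besov and Triebel--Lizorkin Spaces on Spaces of
Homogeneous Type and to Calder\'on--Zygmund Operators on Them
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 42B25, 42B20, 42B35, 30L99.\endgraf
{\it Key words and phrases.} space of homogeneous type, Calder\'on reproducing formula,
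Besov space, Triebel--Lizorkin space, Calder\'on--Zygmund operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Wang, Han, He and Yang proved that Besov and Triebel--Lizorkin
spaces on a space of homogeneous type depend neither on the approximation of the identity
nor on the space of distributions used to define them, and that Calder\'on--Zygmund operators
are bounded on these spaces. We give a short proof of both results. One argument covers the
homogeneous and the inhomogeneous spaces, including $p=\infty$. The reproducing formula behind
it is proved from two elementary estimates, without wavelets, singular integral theory or
reverse doubling. Exponential decay is not needed either, so approximations of the identity
with bounded support give the same spaces.}
\end{minipage}
\end{center}

\tableofcontents

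\section{Introduction}

Besov and Triebel--Lizorkin spaces measure smoothness by the size of the pieces of a
Littlewood--Paley decomposition. The first thing to prove about them is that the choice of the
decomposition does not matter. On $\mathbb R^n$ this rests on the Fourier transform (see
\cite{fj90}). We consider the same question in the setting of Coifman and Weiss \cite{cw77}.

\begin{definition}
A \emph{quasi-metric} on a set $\cx$ is a symmetric function $d:\cx\times\cx\to[0,\infty)$
that vanishes exactly on the diagonal and satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$ for some
$A_0\ge1$. Put $B(x,r):=\{y:\ d(x,y)<r\}$ and, for a measure $\mu$, $V_r(x):=\mu(B(x,r))$.
We call $(\cx,d,\mu)$ a \emph{space of homogeneous type} if, for some $C$ and $\omega$,
\[
0<V_{\lambda r}(x)\le C\lambda^\omega V_r(x)<\infty\qquad(x\in\cx,\ r>0,\ \lambda\ge1).
\]
As usual, balls are assumed to be open and $\mu$ to be Borel regular.
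\end{definition}

The theory was built by Han and Sawyer \cite{hs94} on Ahlfors regular spaces, and by Han,
M\"uller and Yang \cite{hmy08} under a reverse doubling condition. Both use Coifman's
decomposition of the identity \cite{djs85}. One writes $\Id=\sum_{k,l}Q_kQ_l$ and shows that
the terms with $|k-l|$ large add up to an operator of small norm on test functions. To this end
that operator is treated as a singular integral. The size estimate for its kernel uses
\begin{equation}\label{rd}
\sum_{\delta^k\ge r}\frac1{V_{\delta^k}(x)}\ls\frac1{V_r(x)},
\end{equation}
which can fail without reverse doubling.

The wavelets of Auscher and Hyt\"onen \cite{ah13} carry an extra exponential factor that
repairs \eqref{rd}. He, Liu, Yang and Yuan \cite{hlyy} built this factor into their exp-ATIs
and obtained reproducing formulae on every space of homogeneous type. Starting from these
formulae, Wang, Han, He and Yang \cite{whhy} proved two principal results. First, Besov and
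Triebel--Lizorkin spaces are independent of the exp-ATI and of the space of distributions.
Second, Calder\'on--Zygmund operators are bounded on them. The later characterizations in
\cite{hwyy,awyy} concern these spaces, and \cite{hwyy} points out the lack of reproducing
formulae with bounded support. The recent monograph \cite{zayyy} obtains sharp reproducing
formulae from kernels with bounded support, but assumes reverse doubling. As far as we know,
the route through \cite{hlyy} has remained the only proof of the results of \cite{whhy}.

The aim of this article is to prove both results directly; see Theorems \ref{main} and
\ref{cz}. We keep Coifman's decomposition but never form the kernel of the remainder. Instead
we apply each scale to a test function first, and sum afterwards. If the test function has
radius $r$, its cancellation puts a factor $(r/\delta^k)^\gamma$ into the $k$th term of
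\eqref{rd}. The series is then geometric for every doubling measure. This replaces the singular
integral theory of \cite{hlyy} by two short lemmas. Two further devices remove the repetitions
in \cite{whhy}. One class of molecules serves both the homogeneous and the inhomogeneous case,
and one positive operator controls all the quasi-norms.

Several ingredients are classical. Besides Coifman's decomposition, we use the method of
molecules and almost diagonal operators of Frazier and Jawerth \cite{fj90}. The passage from a
discrete reproducing formula to a Plancherel--P\^olya inequality follows Han \cite{h98}, and
Section \ref{s4} follows the atom-to-molecule scheme of Frazier, Torres and Weiss \cite{ftw}.
Estimating a test function scale by scale and summing again is familiar from wavelet theory
\cite{mc97}. The closest earlier instance is the wavelet reproducing formula of Han, Li and Ward
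\cite[Theorem 3.4]{hlw}, which converges after a loss in both exponents; the inversion below
needs the lossless Lemma \ref{sum}. Our relaxed moment condition is of the kind used for local
Hardy spaces in \cite{dy12}.

We use no result of \cite{hlyy} or \cite{whhy}. Apart from the maximal and differentiation
theorems, we quote only the following two facts and, in Section \ref{s4}, the existence of
H\"older cut-off functions.
\begin{itemize}
\item \emph{Dyadic cubes} \cite[Theorem 2.2]{hk}. For small $\delta\in(0,1)$ there are countable
measurable partitions $\cd_k$, $k\in\zz$, of $\cx$ such that $\cd_{k+1}$ refines $\cd_k$, and
each $I\in\cd_k$ has a point $z_I$ with $B(z_I,c\delta^k)\subset I\subset B(z_I,C\delta^k)$.
\item \emph{The Fefferman--Stein inequality} \cite[Theorem 1.2]{gly09}. The Hardy--Littlewood
maximal operator $M$ is bounded on $L^p(\cx;\ell^q)$ for $p\in(1,\infty)$ and $q\in(1,\infty]$.
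\end{itemize}

Section \ref{s2} proves the reproducing formula, Section \ref{s3} the independence theorem, and
Section \ref{s4} the boundedness of Calder\'on--Zygmund operators. We do not revisit the
elementary embeddings of \cite{whhy}, nor its identifications of special cases with Lebesgue,
H\"older and BMO spaces.

We end with some notation. We fix $\delta$, a point $x_0\in\cx$ and $\eta\in(0,1)$. The symbols
$\ls$ and $\sim$ hide constants that do not depend on the functions, points, radii and levels
involved. We write $\wedge$ and $\vee$ for minimum and maximum, $u_+:=u\vee0$,
$\langle f,g\rangle:=\int fg\,d\mu$, and ${}^*$ for the transpose. Doubling gives
$V_R(x)\sim V_R(y)$ when $d(x,y)\ls R$. With $\rho:=r+d(x,z)$, it also gives, for any
$\epsilon,R>0$,
\begin{equation}\label{int}
\int_{\rho\le R}\Big(\frac\rho R\Big)^\epsilon\frac{d\mu(z)}{V_\rho(x)}
+\int_{\rho\ge R}\Big(\frac R\rho\Big)^\epsilon\frac{d\mu(z)}{V_\rho(x)}\ls1,
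\qquad
\int\Big(\frac r\rho\Big)^\epsilon\frac{|g(z)|}{V_\rho(x)}\,d\mu(z)\ls Mg(x).
\end{equation}
Both estimates follow by splitting $\cx$ according to the dyadic size of $\rho$.

\section{Calder\'on reproducing formulae}\label{s2}

We treat two cases together. In the \emph{homogeneous case}, $\mu(\cx)=\infty$, $\kk:=\zz$ and
$\tau:=\infty$. In the \emph{inhomogeneous case}, $\kk:=\{0,1,2,\dots\}$ and $\tau:=1$. Levels
$k,l$ run over $\kk$. Thus $\delta^k<\tau$, except for $k=0$ in the inhomogeneous case. Radii of
molecules are finite numbers in $(0,\tau]$, and $r/\infty:=0$.

\begin{definition}
Let $\beta,\gamma\in(0,\eta]$ and $\rho:=1+d(x_0,z)$. The norm $\|\varphi\|_{\cg(\beta,\gamma)}$
is the least $C$ such that
\[
|\varphi(z)|\le C\frac{\rho^{-\gamma}}{V_\rho(x_0)},\qquad
|\varphi(z)-\varphi(z')|\le C\Big[\frac{d(z,z')}\rho\Big]^\beta\frac{\rho^{-\gamma}}{V_\rho(x_0)}
\quad\text{if }d(z,z')\le\frac\rho{2A_0}.
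\]
The space $\cg(\beta,\gamma)$ of \emph{test functions} consists of the functions of finite norm,
which in the homogeneous case must also have integral zero. Let $\cg_0(\beta,\gamma)$ be the
closure of $\cg(\eta,\eta)$ in $\cg(\beta,\gamma)$. Its dual $\cg_0(\beta,\gamma)'$ is the space
of \emph{distributions}.
\end{definition}

Up to equivalent norms, $\cg_0(\beta,\gamma)$ is the space
$\mathring{\cg}^\eta_0(\beta,\gamma)$ or $\cg^\eta_0(\beta,\gamma)$ of \cite{whhy}. Put
\[
D_k(x,y):=\Big[\frac{\delta^k}{\delta^k+d(x,y)}\Big]^{\omega+4}\frac1{V_{\delta^k+d(x,y)}(x)}
\sim D_k(y,x).
\]

\begin{definition}\label{ati}
A sequence $\{Q_k\}_{k\in\kk}$ of integral operators is an \emph{approximation of the identity}
(ATI) if $\sum_kQ_k=\Id$ in $L^2(\cx)$ and the kernels of $Q_k$ and $Q_k^*$ both satisfy the
following, whenever $d(x,x')\le\delta^k$ and $d(y,y')\le\delta^k$:
\begin{enumerate}
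\item[(i)] $|Q_k(x,y)|\ls D_k(x,y)$;
\item[(ii)] $|Q_k(x,y)-Q_k(x',y)|\ls[d(x,x')/\delta^k]^\eta D_k(x,y)$;
\item[(iii)] $|Q_k(x,y)-Q_k(x',y)-Q_k(x,y')+Q_k(x',y')|
\ls[d(x,x')/\delta^k]^\eta[d(y,y')/\delta^k]^\eta D_k(x,y)$;
\item[(iv)] $\int Q_k(x,y)\,d\mu(y)=0$ if $\delta^k<\tau$.
\end{enumerate}
\end{definition}

The exp-ATIs and exp-IATIs of \cite[Definitions 2.2 and 2.5]{whhy} satisfy these conditions with
a smaller, exponentially decaying function in place of $D_k$. Hence they are ATIs.

We need test functions with an arbitrary center and radius. In the inhomogeneous case we also
need to vary their decay at distances larger than $1$; this is the role of $L$ below.

\begin{definition}
A \emph{type} is a triple $e=(\beta,\gamma,L)\in(0,\eta]^2\times[0,1]$. Put
$v_R(x):=(1+R/\tau)^LV_R(x)$. Given $x$ and $r$, let $\rho:=r+d(x,z)$ and
$h(z):=(r/\rho)^\gamma/v_\rho(x)$. Then $\|\varphi\|_{x,r,e}$ is the least $C$ such that
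\[
|\varphi(z)|\le Ch(z),\qquad \Big|\int\varphi\,d\mu\Big|\le C\Big(\frac r\tau\Big)^\gamma,
\]
\[
|\varphi(z)-\varphi(z')|\le C\Big[\frac{d(z,z')}{\rho\wedge\tau}\Big]^\beta h(z)
\quad\text{if }d(z,z')\le\frac\rho{2A_0}.
\]
Functions of finite norm are called \emph{molecules} and form a Banach space $\cm_e$. For two
centers $x,y$ and two radii $r,t$, put
\[
R:=r+t+d(x,y),\qquad R':=R\wedge\tau,\qquad
W_e(x,r;y,t):=\Big(\frac t{R'}\Big)^\beta\Big(\frac rR\Big)^\gamma\frac1{v_R(x)}.
\]
\end{definition}

If $d(z,z')\le\rho/(2A_0)$, then $r+d(x,z')\sim\rho$ and $h(z')\sim h(z)$. So the regularity
condition follows from the size condition whenever $d(z,z')\gtrsim\rho\wedge\tau$. It follows
that different pairs $(x,r)$ give equivalent norms on $\cm_e$. It also follows that lowering
$\beta$ or $\gamma$ decreases the norm, up to a constant independent of $(x,r)$. Taking
$(x,r)=(x_0,1)$, we read off the continuous inclusions
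\begin{equation}\label{incl}
\cm_{(\beta,\gamma,1)}\subset\cg(\beta,\gamma)\subset\cm_{(\beta,\gamma,0)}.
\end{equation}
They are equalities in the homogeneous case.

For an ATI, every $L\in[0,1]$ and $d(z,z')\le\delta^k$, we have
\begin{equation}\label{qmol}
\|Q_k(\cdot,z)\|_{z,\delta^k,(\eta,\eta,L)}\ls1,\qquad
\|Q_k(\cdot,z)-Q_k(\cdot,z')\|_{z,\delta^k,(\eta,\eta,L)}
\ls\Big[\frac{d(z,z')}{\delta^k}\Big]^\eta,
\end{equation}
and the same holds for $Q_k^*$. Indeed, $D_k(z,w)\ls(\delta^k/\rho)^{2\eta}/v_\rho(z)$ with
$\rho=\delta^k+d(z,w)$. For increments of length at most $\delta^k$, use (ii) for the first
function and (iii) for the second. For longer increments, use the size bounds (i) and (ii).
In particular $Q_k(y,\cdot)\in\cg(\eta,\eta)$, so $Q_kf(y):=\langle f,Q_k(y,\cdot)\rangle$ is
defined for every distribution $f$, and is continuous in $y$.

We can now state the reproducing formula. Cubes of different levels are regarded as different.

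\begin{theorem}\label{crf}
Let $\{Q_k\}$ be an {\rm ATI} and $\mathcal E$ a finite set of types with $\beta,\gamma<\eta$.
There exist $j_*$ and $C$ with the following property. Let $j\ge j_*$, and choose any point
$y_I\in I$ for each $k\in\kk$ and $I\in\cd_{k+j}$. Then there are linear functionals $\lambda_I$,
the same for all types in $\mathcal E$, such that, for any $e=(\beta,\gamma,L)\in\mathcal E$,
$\varphi\in\cm_e$, $x$ and $r$,
\begin{equation}\label{coef}
|\lambda_I(\varphi)|\le C\|\varphi\|_{x,r,e}\int_IW_e(x,r;y,\delta^k)\,d\mu(y)
\end{equation}
and
\begin{equation}\label{rep}
\varphi=\sum_k\sum_{I\in\cd_{k+j}}\lambda_I(\varphi)\,Q_k(y_I,\cdot).
\end{equation}
The series converges unconditionally in $\cm_{(\beta',\gamma',L)}$ whenever $0<\beta'<\beta$ and
$0<\gamma'<\gamma$.
\end{theorem}

The proof rests on two lemmas. The first passes from a molecule to its pieces, and the second
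passes back with the same exponents.

\begin{lemma}\label{pair}
If $e=(\beta,\gamma,L)$ and $\beta\vee\gamma<\theta\le\eta$, then
\[
|\langle\varphi,m\rangle|\ls\|\varphi\|_{x,r,e}\,\|m\|_{y,t,(\theta,\theta,L)}\,W_e(x,r;y,t).
\]
\end{lemma}

\begin{proof}
Let both norms be $1$, and put $v:=v_R(x)\sim v_R(y)$. The sets
\[
X_1:=\{z:\ r+d(x,z)\le R/(4A_0)\},\qquad X_2:=\{z:\ t+d(y,z)\le R/(4A_0)\}
\]
are disjoint. By \eqref{int} and the moment conditions,
\[
\int_{\cx\setminus X_2}|m|\,d\mu\ls\Big(\frac tR\Big)^\theta,\qquad
\Big|\int_{X_2}m\,d\mu\Big|\ls\Big(\frac t{R'}\Big)^\theta,\qquad
\Big|\int_{X_1}\varphi\,d\mu\Big|\ls\Big(\frac r{R'}\Big)^\gamma.
\]
Off $X_1$ we have $|\varphi|\ls(r/R)^\gamma/v$. So the integral of $|\varphi m|$ over
$\cx\setminus(X_1\cup X_2)$ is $\ls(r/R)^\gamma(t/R)^\theta/v$.

If $X_1\neq\emptyset$, then $t+d(x,y)\ge3R/4$. The regularity of $m$ at $x$ therefore applies on
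all of $X_1$. Write $m=[m-m(x)]+m(x)$ and $\rho=r+d(x,z)$. By \eqref{int} and $\theta>\gamma$,
\[
\Big|\int_{X_1}\varphi m\,d\mu\Big|
\ls\frac{(t/R)^\theta}v\Big[\int_{X_1}\Big(\frac\rho{R'}\Big)^\theta
\Big(\frac r\rho\Big)^\gamma\frac{d\mu(z)}{V_\rho(x)}+\Big(\frac r{R'}\Big)^\gamma\Big]
\ls\Big(\frac t{R'}\Big)^\theta\Big(\frac rR\Big)^\gamma\frac1v.
\]
On $X_2$, write instead $\varphi=[\varphi-\varphi(y)]+\varphi(y)$ and $\rho=t+d(y,z)$. Since
$\theta>\beta$, the same reasoning gives
\[
\Big|\int_{X_2}\varphi m\,d\mu\Big|
\ls\frac{(r/R)^\gamma}v\Big[\int_{X_2}\Big(\frac\rho{R'}\Big)^\beta
\Big(\frac t\rho\Big)^\theta\frac{d\mu(z)}{V_\rho(y)}+\Big(\frac t{R'}\Big)^\theta\Big]
\ls\Big(\frac t{R'}\Big)^\beta\Big(\frac rR\Big)^\gamma\frac1v.
\]
As $t\le R'\le R$, each of the three bounds is at most $W_e(x,r;y,t)$.
\end{proof}

Given $(x,r,e)$, put $W_k(z):=W_e(x,r;z,\delta^k)$. We call functions $\{u_k\}_{k\in\kk}$
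\emph{blocks with constant $B$} if $\int u_k\,d\mu=0$ whenever $\delta^k<\tau$, and
\[
|u_k(z)|\le BW_k(z),\qquad
|u_k(z)-u_k(z')|\le B\Big[\frac{d(z,z')}{\delta^k}\Big]^\eta W_k(z)
\quad\text{if }d(z,z')\le\delta^k.
\]

\begin{lemma}\label{sum}
We have $\sum_kW_k\ls h$. If $\beta<\eta$ and $\{u_k\}$ are blocks with constant $B$, then
$\|\sum_ku_k\|_{x,r,e}\ls B$.
\end{lemma}

\begin{proof}
Let $B=1$ and $\rho=r+d(x,z)$. Since $R=\rho+\delta^k$, the definition of $W_k$ gives
\begin{equation}\label{geom}
W_k(z)\le h(z)\min\Big\{\Big(\frac{\delta^k}{\rho\wedge\tau}\Big)^\beta,\
\Big(\frac\rho{\delta^k}\Big)^\gamma\Big\}.
\end{equation}
Use the first bound when $\delta^k\le\rho\wedge\tau$. For the remaining $k$ we have
$\delta^k>\rho$, and we use the second. Both series are geometric, so $\sum_kW_k\ls h$.

Now let $0<\Delta:=d(z,z')\le\rho/(2A_0)$, so that $W_k(z')\sim W_k(z)$. The first bound in
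\eqref{geom} and $0<\beta<\eta$ give
\[
\sum_k|u_k(z)-u_k(z')|
\ls h(z)\sum_k\Big(\frac{\delta^k}{\rho\wedge\tau}\Big)^\beta
\min\Big\{1,\Big(\frac\Delta{\delta^k}\Big)^\eta\Big\}
\ls\Big(\frac\Delta{\rho\wedge\tau}\Big)^\beta h(z).
\]
Finally, $h$ is integrable, so $\sum_ku_k$ may be integrated term by term. The integral is $0$ in
the homogeneous case. In the inhomogeneous case it equals $\int u_0\,d\mu$, and
$\int W_0\,d\mu\ls r^\gamma$ by \eqref{int}.
\end{proof}

We also record two properties of the weights. If $e'=(\beta',\gamma',L)$ with
$\beta',\gamma'>0$ and $\epsilon:=(\beta-\beta')\wedge(\gamma-\gamma')>0$, then
\begin{equation}\label{ratio}
\frac{W_e(x,r;y,t)}{W_{e'}(x,r;y,t)}\le\Big(\frac t{R'}\cdot\frac rR\Big)^\epsilon
\le\min\Big\{\frac tr,\frac rR\Big\}^\epsilon\le\min\Big\{\frac tr,\frac rt\Big\}^\epsilon.
\end{equation}
Next, doubling gives $W_k(y)\ls[1+d(y,z)/\delta^k]^{\omega+3}W_k(z)$. In particular, $W_k$ is
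constant on each cube of $\cd_k$ up to a bounded factor. By \eqref{int}, it also follows that
\begin{equation}\label{conv}
\int W_k(y)D_k(y,z)\,d\mu(y)\ls W_k(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{crf}]
Fix $e\in\mathcal E$, $x$ and $r$, and let $\|\varphi\|_{x,r,e}=1$.

\emph{Step 1: expansion of a molecule.} We have $Q_k^*\varphi(z)=\langle\varphi,Q_k(\cdot,z)\rangle$.
By \eqref{qmol} and Lemma \ref{pair}, the functions $Q_k^*\varphi$ are blocks with constant
$\ls1$; their cancellation comes from Definition \ref{ati}(iv) and Fubini's theorem. By Lemma
\ref{sum}, $\sum_kQ_k^*\varphi$ converges pointwise and in $L^2(\cx)$ to a continuous function.
It also converges weakly in $L^2(\cx)$ to $\varphi$. Hence $\varphi=\sum_kQ_k^*\varphi$
everywhere. The same statements hold for $Q_k\varphi$, and for every type with
$\beta,\gamma<\eta$.

\emph{Step 2: distant scales.} For $n\in\mathbb N$, put $S_k:=\sum_{l\in\kk,\,|l-k|\le n}Q_l$.
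Choose $\beta\vee\gamma<\theta<\theta'<\eta$ and put $\epsilon:=\theta'-\theta$. We claim that
\begin{equation}\label{tail}
\|m-S_km\|_{z,\delta^k,(\theta,\theta,L)}\ls\delta^{n\epsilon}\|m\|_{z,\delta^k,(\eta,\eta,L)}.
\end{equation}
Let the norm on the right be $1$. By Step 1, $m=\sum_lQ_lm$, and the $Q_lm$ are blocks for
$(z,\delta^k,(\theta',\theta',L))$ with constant $\ls1$. By \eqref{ratio}, those with $|l-k|>n$
are blocks for $(z,\delta^k,(\theta,\theta,L))$ with constant $\ls\delta^{n\epsilon}$. Lemma
\ref{sum} now gives \eqref{tail}.

\emph{Step 3: the remainder is small.} For $y\in I\in\cd_{k+j}$, put $\bar y_k:=y_I$. Then
$d(y,\bar y_k)\ls\delta^{k+j}$, and this distance is at most $\delta^k$ for large $j$. Define
\[
E\varphi(z):=\sum_k\int S_k^*\varphi(y)\,Q_k(\bar y_k,z)\,d\mu(y).
\]
By Step 1, $|S_k^*\varphi|\le C_nW_k$, where $C_n$ denotes constants that may depend on $n$ but
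not on $j$. Again by Step 1, $\varphi-E\varphi=\sum_k(u_k+w_k)$, where
\begin{align*}
u_k(z)&:=Q_k^*(\varphi-S_k^*\varphi)(z)=\big\langle\varphi,(\Id-S_k)[Q_k(\cdot,z)]\big\rangle,\\
w_k(z)&:=\int S_k^*\varphi(y)\,[Q_k(y,z)-Q_k(\bar y_k,z)]\,d\mu(y).
\end{align*}
Both have integral zero when $\delta^k<\tau$. Apply \eqref{tail} to the two functions in
\eqref{qmol}, and then apply Lemma \ref{pair}. This shows that the $u_k$ are blocks for
$(x,r,e)$ with constant $\ls\delta^{n\epsilon}$. By (ii) and (iii) of Definition \ref{ati} and by
\eqref{conv}, the $w_k$ are blocks with constant $C_n\delta^{j\eta}$. Thus Lemma \ref{sum} yields
\[
\|\varphi-E\varphi\|_{x,r,e}\le C\delta^{n\epsilon}+C_n\delta^{j\eta}.
\]
Choose first $n$ and then $j_*$ so that the right-hand side is at most $1/2$ for all $j\ge j_*$
and $e\in\mathcal E$. These choices do not depend on $x$, $r$ or the points $y_I$.

\emph{Step 4: inversion.} The series $\psi:=\sum_{i\ge0}(\Id-E)^i\varphi$ converges in $\cm_e$,
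and hence pointwise, so its sum does not depend on $e$. We have $\|\psi\|_{x,r,e}\le2$ and
$E\psi=\varphi$. For $I\in\cd_{k+j}$, put
\[
\lambda_I(\varphi):=\int_IS_k^*\psi\,d\mu.
\]
Then \eqref{coef} holds, and \eqref{rep} holds pointwise.

Now remove a finite set $\mathcal F$ of cubes from \eqref{rep}, and group the other terms by
level. By \eqref{coef}, \eqref{conv} and Definition \ref{ati}, the groups are blocks for
$e'=(\beta',\gamma',L)$. Their constant is at most a fixed multiple of the supremum of
$W_e/W_{e'}$ over the remaining cubes. By \eqref{ratio}, this quotient exceeds a given positive
number on only finitely many cubes. Lemma \ref{sum} therefore gives unconditional convergence
in $\cm_{e'}$.
\end{proof}

\section{Besov and Triebel--Lizorkin spaces}\label{s3}

Let $s\in\mathbb R$ and $p,q\in(0,\infty]$. For a sequence $g=\{g_k\}_{k\in\kk}$ of functions,
put
\[
\|g\|_{b^s_{p,q}}:=\Big[\sum_k\delta^{-ksq}\|g_k\|_{L^p}^q\Big]^{1/q},\qquad
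\|g\|_{f^s_{p,q}}:=\Big\|\Big[\sum_k\delta^{-ksq}|g_k|^q\Big]^{1/q}\Big\|_{L^p}\quad(p<\infty),
\]
\[
\|g\|_{f^s_{\infty,q}}:=\sup_{l\in\kk}\sup_{J\in\cd_l}
\Big[\frac1{\mu(J)}\int_J\sum_{k\ge l}\delta^{-ksq}|g_k|^q\,d\mu\Big]^{1/q}.
\]
The usual modifications apply when $q=\infty$, so that $f^s_{\infty,\infty}=b^s_{\infty,\infty}$.
The letter $Y$ stands for any one of these spaces. Put
\[
\sigma(u):=\omega\Big(\frac1u-1\Big)_+,\qquad
\sigma_Y:=\begin{cases}\sigma(p)&\text{if }Y=b^s_{p,q},\\
\sigma(p\wedge q)&\text{if }Y=f^s_{p,q}.\end{cases}
\]

\begin{definition}\label{space}
Let $\{Q_k\}$ be an ATI, $\beta,\gamma\in(0,\eta)$ and $f\in\cg_0(\beta,\gamma)'$. Put
$g_k:=|Q_kf|$. In the inhomogeneous case, fix integers $N,j_0\ge0$ and, for $k\le N$, replace
$g_k$ on each cube of $\cd_{k+j_0}$ by its average over that cube. Set $\|f\|_A:=\|g\|_Y$, and let
$A$ be the space of those $f$ for which this is finite. It is a \emph{Besov space} if
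$Y=b^s_{p,q}$ and a \emph{Triebel--Lizorkin space} if $Y=f^s_{p,q}$.
\end{definition}

These are the spaces of \cite[Definitions 3.1, 4.1, 5.1 and 5.8]{whhy}. There the levels $k\le N$
form a separate term $[\sum_{k\le N}\|g_k\|_{L^p}^p]^{1/p}$, and the supremum in
$f^s_{\infty,q}$ runs over $l>N$. Since only finitely many levels are involved, this gives an
equivalent quasi-norm. For $f^s_{\infty,q}$, note in addition that $g_k$ with $k\le N$ is constant
on cubes whose measure is comparable to that of their ancestors in $\cd_k$, and that every cube
of level at most $N$ is a disjoint union of cubes of level $N+1$.

\begin{theorem}\label{main}
Let $|s|<\eta$ and $\sigma_Y<\eta+s$. Let $\{Q_k\}$ and $\{P_k\}$ be {\rm ATIs}, and let
$\beta,\gamma\in(0,\eta)$. The following hold for $f\in\cg_0(\beta,\gamma)'$, with constants
independent of $f$.
\begin{enumerate}
\item[\rm(i)] For every sufficiently large $j$, one has the Plancherel--P\^olya inequality
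\[
\Big\|\Big\{\sum_{I\in\cd_{k+j}}\sup_I|P_kf|\,\one_I\Big\}_k\Big\|_Y
\ls\Big\|\Big\{\sum_{I\in\cd_{k+j}}\inf_I|Q_kf|\,\one_I\Big\}_k\Big\|_Y.
\]
\item[\rm(ii)] $\|f\|_A\sim\|\{P_kf\}_k\|_Y$. Hence $A$ does not depend on the {\rm ATI}, nor on
$N$ and $j_0$.
\item[\rm(iii)] Suppose that $\tilde\beta,\tilde\gamma\in(0,\eta)$ satisfy
\begin{equation}\label{adm}
\tilde\beta>\sigma(p)-s,\qquad
\tilde\gamma>\begin{cases}s&\text{in the homogeneous case},\\
\sigma(p)&\text{in the inhomogeneous case}.\end{cases}
\end{equation}
Then $|\langle f,\psi\rangle|\ls\|f\|_A\|\psi\|_{\cg(\tilde\beta,\tilde\gamma)}$ for all
$\psi\in\cg(\eta,\eta)$. Hence each $f\in A$ extends uniquely from $\cg(\eta,\eta)$ to an element
of $\cg_0(\tilde\beta,\tilde\gamma)'$, and all pairs satisfying \eqref{adm} define the same
space $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{whhy} it is assumed that $|s|<\beta\wedge\gamma$ and that $p$, and also $q$ for
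Triebel--Lizorkin spaces, exceeds
\[
\max\Big\{\frac\omega{\omega+(\beta\wedge\gamma)},\
\frac\omega{\omega+(\beta\wedge\gamma)+s}\Big\}.
\]
This implies $\sigma_Y<\eta\wedge(\eta+s)$, and it implies \eqref{adm} for $(\beta,\gamma)$. The
conditions imposed there on $(\tilde\beta,\tilde\gamma)$ imply \eqref{adm} as well. So (ii) and
(iii) contain \cite[Propositions 3.12, 3.15, 4.3, 4.4, 5.4, 5.5, 5.10 and 5.11]{whhy}. An average
lies between the infimum and the supremum, so (i) contains
\cite[Lemmas 3.10, 4.2, 5.2 and 5.9]{whhy}, where the sampling cubes are also taken sufficiently
fine.
\end{remark}

All parts of the theorem will come from one positive operator. For a type $e$ and a sequence
$b=\{b_k\}$ of non-negative functions, put
\[
G^e_lb(x):=\sum_k\int W_e(x,\delta^l;y,\delta^k)\,b_k(y)\,d\mu(y).
\]
Note that $G^e_lb(x)\sim G^e_lb(z)$ when $d(x,z)\ls\delta^l$.

\begin{lemma}\label{ad}
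Fix $j\ge0$ and $e=(\beta,\gamma,L)$. Let each $b_k\ge0$ be constant on the cubes of $\cd_{k+j}$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\beta>\sigma_Y-s$ and $\gamma>s$, and also that $\gamma+L>\sigma_Y$ in
the inhomogeneous case. Then $\|\{G^e_lb\}_l\|_Y\ls\|b\|_Y$.
\item[\rm(ii)] Suppose that $\beta>\sigma(p)-s$. Suppose also that $\gamma>s$ in the homogeneous
case, and that $\gamma+L>\sigma(p)$ in the inhomogeneous case. Then
$G^e_0b(x_0)\ls\|G^e_0b\|_{L^p}\ls\|b\|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\kappa<1\wedge p$, or $\kappa<1\wedge p\wedge q$ if $Y=f^s_{p,q}$. Take it so close to
this bound that the hypotheses still hold with $\sigma:=\sigma(\kappa)$ in place of $\sigma_Y$.
Put $g_k:=(\delta^{-ks}b_k)^\kappa$, $r:=\delta^l$ and $t:=\delta^k$.

Split $G^e_lb(x)$ into integrals over the cubes $I\in\cd_{k+j}$, and use
$(\sum a_I)^\kappa\le\sum a_I^\kappa$. For $y\in I$, doubling gives
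$V_R(x)\ls(R/t)^\omega\mu(I)$, and hence
$\mu(I)^{\kappa-1}V_R(x)^{-\kappa}\ls(R/t)^{\sigma\kappa}/V_R(x)$. Since $1+R/\tau\ge R/R'$, we
obtain
\[
[r^{-s}G^e_lb(x)]^\kappa\ls\sum_k\int
\Big[\Big(\frac t{R'}\Big)^{\beta+s-\sigma}\Big(\frac r{R'}\Big)^{\gamma-s}
\Big(\frac{R'}R\Big)^{\gamma+L-\sigma}\Big]^\kappa\frac{g_k(y)}{V_R(x)}\,d\mu(y).
\]
The three quotients are at most $1$, and the last equals $1$ in the homogeneous case. Thus, for
some $\epsilon>0$,
\begin{equation}\label{lin}
[\delta^{-ls}G^e_lb(x)]^\kappa\ls H_lg(x):=\sum_k\int H_{l,k}(x,y)g_k(y)\,d\mu(y),\qquad
H_{l,k}:=\Big(\frac{\delta^l\delta^k}{R^2}\Big)^\epsilon\frac1{V_R(x)}.
\end{equation}
Now $\delta^l\delta^k/R^2=\delta^{|k-l|}[(\delta^l\vee\delta^k)/R]^2$. So, by \eqref{int}, the
integral of $H_{l,k}$ in either variable is $\ls\delta^{|k-l|\epsilon}$, and
\[
H_lg\ls\sum_k\delta^{|k-l|\epsilon}Mg_k.
\]
Convolution with $\{\delta^{|k|\epsilon}\}_k$ is bounded on $\ell^u$ for every $u\in(0,\infty]$.
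For $Y=b^s_{p,q}$, the claim now follows from the boundedness of $M$ on $L^{p/\kappa}$. For
$Y=f^s_{p,q}$ with $p<\infty$, it follows from the Fefferman--Stein inequality on
$L^{p/\kappa}(\ell^{q/\kappa})$.

It remains to treat $Y=f^s_{\infty,q}$ with $q<\infty$. Let $\|b\|_Y=1$ and
$\phi_k:=(\delta^{-ks}b_k)^q$. As $q/\kappa>1$, H\"older's inequality and \eqref{lin} give
$(\delta^{-ls}G^e_lb)^q\ls H_l\phi$. Moreover, for any $z\in\cx$ and $\varrho>0$,
\begin{equation}\label{carl}
\sum_{\delta^k\le\varrho}\int_{B(z,\varrho)}\phi_k\,d\mu\ls V_\varrho(z).
\end{equation}
To see this, cover the ball by the cubes that meet it and whose level is the least $k\in\kk$
with $\delta^k\le\varrho$. These cubes are disjoint and lie in $B(z,C\varrho)$.

Fix $m\in\kk$ and $J\in\cd_m$, and put $R_J:=\delta^m+\delta^k+d(z_J,y)$. Then
\[
\frac1{\mu(J)}\sum_{l\ge m}\int_JH_{l,k}(x,y)\,d\mu(x)
\ls\Big(\frac{\delta^m}{R_J}\Big)^\epsilon\frac1{V_{R_J}(z_J)}.
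\]
Indeed, let $\Lambda$ be a large constant. If $R_J\le\Lambda\delta^m$, the right-hand side is
$\sim1/\mu(J)$, while the sum on the left is $\ls\sum_l\delta^{|k-l|\epsilon}\ls1$. If
$R_J>\Lambda\delta^m$, then $R\sim R_J$ for all $x\in J$ and $l\ge m$. In that case
$H_{l,k}\ls(\delta^l/R_J)^\epsilon/V_{R_J}(z_J)$, and we sum over $l\ge m$.

Multiply by $\phi_k(y)$, integrate in $y$ and sum over $k$. By \eqref{carl}, the pairs $(k,y)$
with $2^i\le R_J/\delta^m<2^{i+1}$ contribute $\ls2^{-i\epsilon}$. Summing over $i\ge0$ gives
$\mu(J)^{-1}\int_J\sum_{l\ge m}H_l\phi\,d\mu\ls1$, which proves (i).

(ii) We have $\|b\|_{b^s_{p,\infty}}\ls\|b\|_Y$. For $Y=f^s_{\infty,q}$ this uses that $b_k$ is
constant on the cubes of $\cd_{k+j}$; in the other cases it is immediate. Now run the proof of
(i) for $b^s_{p,\infty}$ and $l=0$. In the inhomogeneous case $r=R'=1$, so the condition
$\gamma>s$ is not needed. This gives $\|G^e_0b\|_{L^p}\ls\|b\|_Y$. Finally,
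$G^e_0b\sim G^e_0b(x_0)$ on $B(x_0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\theta<\eta$ larger than $\beta$, $\gamma$, $s$ and $\sigma_Y-s$. The type
$e_0:=(\theta,\theta,1)$ then satisfies the hypotheses of Lemma \ref{ad}(i). Apply Theorem
\ref{crf} to $\{Q_k\}$ with $\mathcal E=\{e_0\}$. For (iii), add the type
$\tilde e:=(\tilde\beta,\tilde\gamma,0)$ to $\mathcal E$. Let $j\ge j_*$ and put
\[
b_k:=\sum_{I\in\cd_{k+j}}\inf_I|Q_kf|\,\one_I.
\]
If $\varphi\in\cm_{e_0}$, then \eqref{rep} converges in $\cg(\beta,\gamma)$ by \eqref{incl}, and
its terms lie in $\cg(\eta,\eta)$. So $\varphi\in\cg_0(\beta,\gamma)$, and $f$ may be applied term
by term. Given $\varepsilon>0$, choose the points $y_I$ so that
$|Q_kf(y_I)|\le b_k(y_I)+\varepsilon$. Use \eqref{coef} and let $\varepsilon\to0$, which is
allowed because $\sum_kW_k$ is integrable. We obtain
\begin{equation}\label{key}
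|\langle f,\varphi\rangle|\ls\|\varphi\|_{x,\delta^l,e}\,G^e_lb(x)
\qquad(\varphi\in\cm_{e_0}\cap\cm_e,\ e\in\mathcal E).
\end{equation}

Take $\varphi=P_l(z,\cdot)$. By \eqref{qmol} and \eqref{key},
\begin{equation}\label{pp}
|P_lf(z)|\ls G^{e_0}_lb(x)\qquad\text{whenever }d(x,z)\ls\delta^l.
\end{equation}
Together with Lemma \ref{ad}(i), this proves (i).

For (ii), take $j\ge j_0$, and let $g$ be the sequence of Definition \ref{space}. The infimum of
$|Q_kf|$ on a cube of $\cd_{k+j}$ is at most a constant times its average on the ancestor in
$\cd_{k+j_0}$. Hence $b_k\ls g_k$ for all $k$, and
\begin{equation}\label{bg}
\|b\|_Y\ls\|f\|_A.
\end{equation}
By \eqref{pp} and Lemma \ref{ad}(i), $\|\{P_kf\}_k\|_Y\ls\|f\|_A$. For the converse, exchange the
two ATIs in \eqref{pp}. The resulting estimate bounds $|Q_lf|$ and also its averages over cubes
of $\cd_{l+j_0}$. Hence $\|f\|_A\ls\|\{P_kf\}_k\|_Y$.

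For (iii), use \eqref{key} with $e=\tilde e$, $x=x_0$ and $l=0$. By \eqref{incl}, Lemma
\ref{ad}(ii) and \eqref{bg},
\begin{equation}\label{dist}
|\langle f,\psi\rangle|\ls\|f\|_A\|\psi\|_{\cg(\tilde\beta,\tilde\gamma)}
\qquad(\psi\in\cg(\eta,\eta)\cap\cm_{e_0}).
\end{equation}
In the homogeneous case $\cg(\eta,\eta)\subset\cm_{e_0}$, and we are done.

In the inhomogeneous case, let $\psi\in\cg(\eta,\eta)$ and put
$\psi_\varepsilon:=(1-\varepsilon/|\psi|)_+\psi$, with value $0$ where $\psi=0$. Both
$\psi_\varepsilon$ and $\psi-\psi_\varepsilon$ are compositions of $\psi$ with $1$-Lipschitz maps
of $\mathbb C$ that fix $0$. So their test function norms are at most those of $\psi$. Also
$\psi_\varepsilon$ has bounded support, and hence lies in $\cm_{e_0}$. It therefore suffices to
show that $\psi-\psi_\varepsilon\to0$ in $\cg(\beta,\gamma)$ as $\varepsilon\to0$.

Where $\rho=1+d(x_0,z)\ge\rho_0$, the two conditions defining this norm hold with a constant
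$\ls\rho_0^{\gamma-\eta}\|\psi\|_{\cg(\eta,\eta)}$. Where $\rho<\rho_0$, we use
$|\psi-\psi_\varepsilon|\le\varepsilon$. There the increments are at most a constant, depending on
$\psi$, times
\[
\min\{\varepsilon,d(z,z')^\eta\}\le\varepsilon^{1-\beta/\eta}d(z,z')^\beta.
\]
Let $\varepsilon\to0$ and then $\rho_0\to\infty$. Thus \eqref{dist} holds on all of
$\cg(\eta,\eta)$. The last assertion of (iii) follows because $Q_kf$ depends only on the
restriction of $f$ to $\cg(\eta,\eta)$.
\end{proof}

\section{Boundedness of Calder\'on--Zygmund operators}\label{s4}

As in \cite[Section 7]{whhy}, $\eta$ is now an exponent for which cut-off functions exist. That
is, for every $x\in\cx$ and $r>0$ there is a function $\chi_{x,r}$ with
\begin{equation}\label{cut}
\one_{B(x,r)}\le\chi_{x,r}\le\one_{B(x,Cr)},\qquad
|\chi_{x,r}(z)-\chi_{x,r}(z')|\ls[d(z,z')/r]^\eta.
\end{equation}
By \cite[Corollary 4.2]{ah13}, this holds on every space of homogeneous type for the exponent of
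the Auscher--Hyt\"onen wavelets, which is the exponent used in \cite{whhy}.

Let $C_b^\eta$ be the space of $\eta$-H\"older functions with bounded support. A
\emph{normalized bump of radius $r$} is a function $\varphi$, supported in a ball of radius $r$,
such that $|\varphi(z)-\varphi(z')|\le[d(z,z')/r]^u$ for all $u\in(0,\eta]$. Put
$V(x,y):=V_{d(x,y)}(x)$. The operators of \cite[Definitions 7.2 and 7.10]{whhy} have the following
properties, and we use no others.

\begin{definition}\label{czo}
A linear map $T$ from $C_b^\eta$ to its dual is a \emph{Calder\'on--Zygmund operator} with kernel
$K$ if (i)--(iii) hold for $(T,K)$, and also for $T^*$ with the transposed kernel:
\begin{enumerate}
\item[(i)] $\langle T\varphi,\psi\rangle=\iint K(x,y)\varphi(y)\psi(x)\,d\mu(y)\,d\mu(x)$ when
$\varphi$ and $\psi$ have disjoint supports;
\item[(ii)] if $\varphi$ is a normalized bump of radius $r$ and $\epsilon\in(0,\eta)$, then
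$T\varphi$ is a function with $|T\varphi(z)-T\varphi(z')|\ls[d(z,z')/r]^\epsilon$;
\item[(iii)] for $x\ne y$, $|K(x,y)|\ls1/V(x,y)$ and, if $d(x,x')\le d(x,y)/(2A_0)$,
\[
|K(x,y)-K(x',y)|\ls\Big[\frac{d(x,x')}{d(x,y)}\Big]^\eta\frac1{V(x,y)}.
\]
\end{enumerate}
In the inhomogeneous case we also require, for some $\nu>0$:
\begin{enumerate}
\item[(iv)] $\|T\varphi\|_{L^\infty}\ls1$ for normalized bumps $\varphi$, and
$|K(x,y)|\ls d(x,y)^{-\nu}/V(x,y)$ when $d(x,y)>1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{cz}
Let $|s|<\eta$ and $\sigma_Y<\eta\wedge(\eta+s)$. Let $A\subset\cg_0(\beta,\gamma)'$, where
$(\beta,\gamma)$ satisfies \eqref{adm}. Let $T$ be a Calder\'on--Zygmund operator, with
$\nu>\sigma(p)$ in the inhomogeneous case. Then there is a bounded linear operator $\widetilde T$
on $A$ such that
\begin{equation}\label{ext}
\langle\widetilde Tf,\psi\rangle=\int f\,T^*\psi\,d\mu
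\qquad\text{for all }f\in A\cap L^\infty(\cx)\text{ and }\psi\in C_b^\eta\cap\cg(\eta,\eta).
\end{equation}
\end{theorem}

\begin{remark}
For $f\in C_b^\eta$, the right-hand side of \eqref{ext} is $\langle Tf,\psi\rangle$. For
$f\in\cg(\eta,\eta)$, it equals
$\langle T(\chi f),\psi\rangle+\int(1-\chi)f\,T^*\psi\,d\mu$ for any cut-off function $\chi$. This
is the usual extension of $T$, and the one used in \cite{whhy}. Hence Theorem \ref{cz} contains
\cite[Theorems 7.3, 7.11, 7.15 and 7.16]{whhy}. When $p$ or $q$ is infinite, it gives an operator
on all of $A$, whereas those theorems give a bound only on test functions.
\end{remark}

Since Theorem \ref{main} requires no exponential factor, we are free to work with an ATI of
bounded support. The next lemma is a variant of Coifman's construction \cite{djs85}.

\begin{lemma}\label{bs}
There is an {\rm ATI} $\{P_k\}$ such that $P_k(x,y)=0$ whenever $d(x,y)>C\delta^k$.
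\end{lemma}

\begin{proof}
For each $I\in\cd_k$, take a function \eqref{cut} of radius $\sim\delta^k$ that equals $1$ on $I$.
These functions have bounded overlap. Dividing them by their sum gives a partition of unity
$\{\chi_I\}_{I\in\cd_k}$ with $\int\chi_I\,d\mu\sim\mu(I)$ and with the H\"older bound of
\eqref{cut}. The symmetric kernel
\[
\Pi_k(x,y):=\sum_{I\in\cd_k}\frac{\chi_I(x)\chi_I(y)}{\int\chi_I\,d\mu}
\]
vanishes for $d(x,y)>C\delta^k$. It satisfies (i)--(iii) of Definition \ref{ati} and has integral
$1$ in each variable. For $g\in L^2(\cx)$ we have $|\Pi_kg|\ls Mg$, and $\Pi_kg\to g$ at Lebesgue
points as $k\to\infty$. If $\mu(\cx)=\infty$, then also
$|\Pi_kg(x)|\ls V_{\delta^k}(x)^{-1/2}\|g\|_{L^2}\to0$ as $k\to-\infty$. By dominated
convergence, both limits hold in $L^2(\cx)$. Put $P_k:=\Pi_k-\Pi_{k-1}$ if $\delta^k<\tau$, and
$P_0:=\Pi_0$ in the inhomogeneous case.
\end{proof}

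The hypotheses of Theorem \ref{cz} give $(\sigma_Y-s)_++s_+<\eta$ and $\sigma(p)<\eta$. So we can
choose
\[
\beta_1>(\sigma_Y-s)_+,\qquad\gamma_1>s_+,\qquad\beta_1+\gamma_1<\eta
\]
and, in the inhomogeneous case, $\gamma_2\in(\sigma(p),\nu\wedge\eta)$. Put
\[
e_1:=(\beta_1,\gamma_1,\beta_1),\qquad e_2:=(\beta_1,\gamma_2,0).
\]
Since $\beta_1+\gamma_1>\sigma_Y$, the type $e_1$ satisfies the hypotheses of Lemma \ref{ad}(i).
The type $e_2$ is used only in the inhomogeneous case, and satisfies those of Lemma \ref{ad}(ii).

\begin{lemma}\label{atom}
Let $r:=\delta^k$ and $a:=P_k(x,\cdot)$. Then $\|T^*a\|_{x,r,e_1}\ls1$ if $r<\tau$, and
$\|T^*a\|_{x,r,e_2}\ls1$ if $r=\tau$.
\end{lemma}

\begin{proof}
Put $g:=T^*a$ and $\rho:=r+d(x,z)$. The function $V_r(x)a$ is a bounded multiple of a normalized
bump of radius $\sim r$. Hence
\begin{equation}\label{near}
|g(z)-g(z')|\ls\Big[\frac{d(z,z')}r\Big]^{\beta_1}\frac1{V_r(x)}.
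\end{equation}
For $\varrho\ge r$, we have $\langle g,\chi_{x,\varrho}\rangle=\langle a,T\chi_{x,\varrho}\rangle$.
If $r<\tau$, use $\int a\,d\mu=0$ and Definition \ref{czo}(ii). If $r=\tau$, use Definition
\ref{czo}(iv). This gives
\begin{equation}\label{mean}
|\langle g,\chi_{x,\varrho}\rangle|\ls
\begin{cases}(r/\varrho)^{\beta_1}&\text{if }r<\tau,\\ 1&\text{if }r=\tau.\end{cases}
\end{equation}
Fix a large constant $\Lambda$. By \eqref{near} and \eqref{mean} with $\varrho=r$, we have
$|g|\ls1/V_r(x)$ where $\rho\le\Lambda r$. Together with \eqref{near}, this gives the required
size and regularity in that region.

Where $\rho>\Lambda r$, we have $g(z)=\int K(y,z)a(y)\,d\mu(y)$. If $r<\tau$, subtract $K(x,z)$
and use the regularity of $K$ in its first variable. If $r=\tau$, use the decay of $K$. We get
\begin{equation}\label{far}
|g(z)|\ls\frac{(r/\rho)^\eta}{V_\rho(x)}\quad\text{if }r<\tau,\qquad
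|g(z)|\ls\frac{\rho^{-\nu}}{V_\rho(x)}\quad\text{if }r=\tau,
\end{equation}
and these bounds now hold for all $z$. Moreover, for $\rho>\Lambda r$ and
$\Delta:=d(z,z')\le\rho/(2A_0)$,
\begin{equation}\label{farreg}
|g(z)-g(z')|\ls\frac{(\Delta/\rho)^\eta}{V_\rho(x)}.
\end{equation}
This follows from the regularity of $K$ in its second variable when $\Delta/\rho$ is small, and
from \eqref{far} otherwise.

Let $r<\tau$. By \eqref{far} and \eqref{farreg}, the increment is
\[
\ls\frac{[(r\wedge\Delta)/\rho]^\eta}{V_\rho(x)}
\le\Big(\frac\Delta\rho\Big)^{\beta_1}\Big(\frac r\rho\Big)^{\gamma_1}\frac1{V_\rho(x)}.
\]
Since $(\rho\wedge\tau)(1+\rho/\tau)\sim\rho$, this is the regularity condition of type $e_1$.
The size condition follows from \eqref{far} and $r/\rho\ls(1+\rho/\tau)^{-1}$. As $g$ is
integrable, letting $\varrho\to\infty$ in \eqref{mean} gives $\int g\,d\mu=0$.

Let $r=\tau=1$. The size and moment conditions of type $e_2$ follow from \eqref{far}. The
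regularity condition follows from \eqref{farreg} if $\Delta\le1$, and from \eqref{far} if
$\Delta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cz}]
Let $e_0=(\theta,\theta,1)$ be as in the proof of Theorem \ref{main}, and put
$e_3:=(\beta,\gamma,0)$. Apply Theorem \ref{crf} to the ATI of Lemma \ref{bs} with the types
$e_0,e_1,e_3$, and also $e_2$ in the inhomogeneous case. Fix a large $j$ and points $y_I$, and
write $a_I:=P_k(y_I,\cdot)$ for $I\in\cd_{k+j}$. For $f\in A$, define
\[
c_I:=\sum_J\lambda_J(T^*a_I)\langle f,a_J\rangle,\qquad
\langle\widetilde Tf,\psi\rangle:=\sum_I\lambda_I(\psi)\,c_I,
\]
where $I$ and $J$ run over all the cubes in \eqref{rep}. Put
\[
b_k:=\sum_{I\in\cd_{k+j}}|\langle f,a_I\rangle|\one_I,\qquad
c_k:=\sum_{I\in\cd_{k+j}}|c_I|\one_I.
\]
By (i) and (ii) of Theorem \ref{main}, $\|b\|_Y\ls\|f\|_A$. By Lemma \ref{atom} and \eqref{coef},
$c_l\ls G^{e_1}_lb$ if $\delta^l<\tau$, and $c_0\ls G^{e_2}_0b$ in the inhomogeneous case. So Lemma
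\ref{ad} shows that the series defining $c_I$ converge absolutely and that $\|c\|_Y\ls\|f\|_A$.
Using \eqref{coef} again, with \eqref{incl} and \eqref{qmol}, we find
\[
|\langle\widetilde Tf,\psi\rangle|\ls\|\psi\|_{\cg(\beta,\gamma)}\,G^{e_3}_0c(x_0),\qquad
|P_l(\widetilde Tf)|\ls G^{e_0}_lc.
\]
By Lemma \ref{ad}(ii), the first bound shows that $\widetilde Tf\in\cg_0(\beta,\gamma)'$. By Lemma
\ref{ad}(i) and Theorem \ref{main}(ii), the second gives $\|\widetilde Tf\|_A\ls\|f\|_A$.

It remains to check \eqref{ext}. The expansion \eqref{rep} of $T^*a_I$ converges in $L^1(\cx)$,
so $c_I=\int f\,T^*a_I\,d\mu$ for bounded $f$. Let $\psi\in C_b^\eta\cap\cg(\eta,\eta)$, so that
$\psi\in\cm_{e_0}$. We have $\sum_I|\lambda_I(\psi)|<\infty$ by \eqref{coef} and Lemma \ref{sum},
and $\|T^*a_I\|_{L^1}\ls1$ by Lemma \ref{atom}. Hence $F:=\sum_I\lambda_I(\psi)T^*a_I$ converges in
$L^1(\cx)$, and $\langle\widetilde Tf,\psi\rangle=\int fF\,d\mu$.

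To identify $F$, let $g\in C_b^\eta$. By Definition \ref{czo}(ii), $|Tg(z)|$ grows at most like
$[1+d(x_0,z)]^{\theta/3}$. So $Tg$ defines a continuous functional on
$\cm_{(\theta/2,\theta/2,1)}$, a space in which the expansion \eqref{rep} of $\psi$ converges.
Therefore
\[
\langle F,g\rangle=\sum_I\lambda_I(\psi)\langle a_I,Tg\rangle
=\langle\psi,Tg\rangle=\langle T^*\psi,g\rangle.
\]
Thus $F=T^*\psi$ almost everywhere, which proves \eqref{ext}.
\end{proof}

\end{document}
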